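\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nm}{\operatorname{Nm}}
\numberwithin{equation}{section}

\begin{document}

\title[$q$-hypergeometric series and Eisenstein series]{On certain $q$-hypergeometric series and Eisenstein series of eigenvalue $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krauel, Rolen, and Woodbury that ten $q$-hypergeometric series related to Ramanujan's $\sigma$ are positive parts of Maass waveforms. By identities of Bringmann and Kane, the coefficients are periodically weighted divisor sums. One application of Poisson summation then proves modularity in all ten cases, and exhibits the waveforms as explicit Eisenstein series.
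\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's lost notebook contains the series
\[
\sigma(q):=\sum_{n\geq0}\frac{q^{\frac{n(n+1)}2}}{(-q)_n},
\]
in which $|q|<1$ and $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. Its coefficients are governed by the arithmetic of $\Q(\sqrt6)$, as Andrews, Dyson, and Hickerson \cite{ADH} discovered. Using Hecke $L$-functions, Cohen \cite{Cohen} deduced that they are the Fourier coefficients of positive index of a Maass waveform. Li, Ngo, and Rhoades \cite{LNR} applied Cohen's method to two series $W_1,W_2$ of Corson, Favero, Liesinger, and Zubairy \cite{CFLZ}. They left open the corresponding question for the following series, which come from \cite{BK,LNR,Lovejoy}:
\begin{align*}
f_1(q)&:=\sum_{n\geq0}\frac{q^{\frac{n(n+1)}2}}{(-q)_n\left(1-q^{2n+1}\right)},
&f_2(q)&:=\sum_{n\geq1}\frac{q^{\frac{n(n+1)}2}}{(-q)_{n-1}\left(1-q^{2n-1}\right)},\\
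f_3(q)&:=\sum_{n\geq0}\frac{(q)_{2n}q^n}{(-q)_{2n+1}},
&f_4(q)&:=\sum_{n\geq0}\frac{(q)_{2n+1}q^{n+1}}{(-q)_{2n+2}},\\
f_5(q)&:=\sum_{n\geq0}\frac{(-1)^n(q)_nq^{\frac{n(n+1)}2}}{(q;q^2)_{n+1}},
&f_6(q)&:=\sum_{n\geq1}\frac{(-1)^n(q^2;q^2)_{n-1}q^n}{(q^n)_n},\\
f_7(q)&:=\sum_{n\geq0}\frac{(-1)^n(q^2;q^2)_{n}q^{n^2+n}}{(-q)_{2n+1}},
&f_8(q)&:=\sum_{n\geq1}\frac{(q)_{n-1}q^n}{(-q^n)_n},\\
LL(q)&:=\sum_{n\geq1}\frac{(-1)^n(q)_{n-1}q^{\frac{n(n+1)}2}}{(-q)_n},
&L(q)&:=\sum_{n\geq1}\frac{(q^2;q^2)_{n-1}q^n}{(-q^2;q^2)_n}.
\end{align*}

The question was settled by Krauel, Rolen, and Woodbury \cite{KRW}. Starting from identities of Bringmann and Kane \cite{BK} and of Lovejoy \cite{Lovejoy}, they match each series with mock Maass theta functions of Zwegers \cite{Zwegers}, apply his completion theorem, and cancel the correction terms case by case. Bringmann, Lovejoy, and Rolen \cite{BLR} later gave a general criterion for this cancellation, Bringmann and Nazaroglu \cite{BN} treated examples with constant terms, and Li and Roehrig \cite{LR} rederived Zwegers' construction from theta integrals.

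Here we show that this theory is not needed for the ten series. Each coefficient is a divisor sum times a periodic function, so the waveform to look for is an Eisenstein series. We write it as an integral of a \emph{positive definite} theta function, whose invariance is a change of summation variables. There are no completions, Hecke characters, or converse theorems in the argument, and one computation covers all ten cases.

To state the result, let $\tau=x+iy\in\HH$, $e(z):=e^{2\pi iz}$, and $q^\nu:=e(\nu\tau)$, and let $K_0$ be the modified Bessel function. For a waveform with expansion
\begin{equation}\label{eq:expansion}
F(\tau)=\kappa A(0)y^{\frac12}+y^{\frac12}\sum_{n\neq0}A(n)K_0\left(\frac{2\pi|n|y}{N}\right)e\left(\frac{nx}{N}\right),
\end{equation}
we put $F^+(\tau):=\sum_{n\geq0}A(n)q^{n/N}$. The factor $\kappa:=4\log(1+\sqrt2)$ is explained in the first remark below. For $D\in\{8,12\}$, let $\chi_D:=\left(\frac D\cdot\right)$ be the Kronecker symbol, and for integers $n\neq0$ set
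\[
r_D(n):=\sum_{d\mid n,\ d>0}\chi_D(d).
\]
Finally, $\delta_{a,m}$ denotes the indicator function of $a+m\Z$. The first assertion of the following theorem is Theorem 1.1 of \cite{KRW}.

\begin{theorem}\label{thm:main}
For each $g\in\{f_1,\dots,f_8,LL,L\}$, some component $F_g$ of a vector-valued Maass waveform of eigenvalue $1/4$ on $\SL_2(\Z)$ satisfies
\[
F_g^+=C+q^\alpha g,
\]
with $\alpha$ and $C$ as in Table \ref{tab}. With $D$, $N$, and $\psi$ from the same table, one may take for $F_g$ the series \eqref{eq:expansion} with $A(0)=C$ and $A(n)=\psi(n)r_D(n)$ for $n\neq0$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c||c|c|c|}
\hline
$g$ & $\alpha$ & $C$ & $D$ & $N$ & $\psi(n)$\\
\hline\hline
$f_1$ & $1/16$ & $0$ & $8$ & $16$ & $\delta_{1,16}(n)$\\
$f_2$ & $-7/16$ & $0$ & $8$ & $16$ & $\delta_{9,16}(n)$\\
$f_3$ & $1/2$ & $0$ & $8$ & $2$ & $\delta_{1,4}(n)-\delta_{3,4}(n)$\\
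$f_4$ & $0$ & $-1/4$ & $8$ & $1$ & $-(-1)^n$\\
$f_5$ & $1/4$ & $0$ & $12$ & $4$ & $\delta_{1,4}(n)$\\
$f_6$ & $-1/4$ & $0$ & $12$ & $4$ & $-\delta_{3,4}(n)$\\
$f_7$ & $1/3$ & $0$ & $12$ & $3$ & $-(-1)^n\delta_{1,3}(n)$\\
$f_8$ & $-1/3$ & $0$ & $12$ & $3$ & $(-1)^n\delta_{2,3}(n)$\\
$LL$ & $0$ & $-1/4$ & $8$ & $1$ & $-(-1)^{n(n-1)/2}$\\
$L$ & $0$ & $-1/4$ & $8$ & $1$ & $-(-1)^{n(n+1)/2}$\\
\hline
\end{tabular}
\medskip
\caption{The data attached to the ten series.}\label{tab}
\end{table}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In \cite{KRW}, $F^+$ is defined only for expansions without a constant term, so the three cases with $C\neq0$ require a convention. We use the one implicit in the proof given there. In that proof $C$ comes from the zero vector, which contributes $\frac12$ to the indefinite theta series and $\log(3+2\sqrt2)\,y^{1/2}$ to Zwegers' completed function. The ratio is $\kappa y^{1/2}$. The convention has no effect in the other seven cases. A different normalization is used in \cite{BN}.

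\item The closest precedent for our approach is in \cite{LNR}. Having proved by Cohen's method that the waveform of $W_1,W_2$ is modular, the authors note that it is an Eisenstein series whose coefficients are divisor sums. Our analytic tools are classical. Nonholomorphic Eisenstein series and their link with real quadratic fields go back to Maass \cite{Maass}, and Lemma \ref{lem:invariance} adapts the standard derivation of the Fourier expansion of Epstein's zeta function (see \cite{SC}). Our contribution is to observe that these tools suffice.

\item The coefficients of negative index can be read from the table. If $F^*:=\sum_{n\geq0}A(-n)q^{n/N}$, then replacing $\psi(n)$ by $\psi(-n)$ gives
\[
F_{f_3}^*=-F_{f_3}^+,\quad F_{f_4}^*=F_{f_4}^+,\quad F_{f_5}^*=-F_{f_6}^+,\quad F_{f_7}^*=-F_{f_8}^+,\quad F_L^*=F_{LL}^+.
\]
Up to the scaling of the waveforms, the first four relations were observed numerically in \cite{KRW}.
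\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:proofs}, we express the ten series through divisor sums and then prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $\Delta:=-y^2(\partial_x^2+\partial_y^2)$. A \emph{vector-valued Maass waveform} of eigenvalue $1/4$ on $\SL_2(\Z)$ is a finite vector $\mathbf F$ of smooth functions on $\HH$, of at most polynomial growth as $y\to\infty$, such that $\Delta\mathbf F=\frac14\mathbf F$ and $\mathbf F(\gamma\tau)=\rho(\gamma)\mathbf F(\tau)$ for a representation $\rho$ of $\SL_2(\Z)$.

The only $q$-series identities that we quote are Theorems 1.1--1.8 of \cite{BK}. They are stated there with $q^N$ in place of $q$.

\begin{theorem}[Bringmann and Kane \cite{BK}]\label{thm:BK}
Let $g\in\{f_1,\dots,f_8\}$, and take $\alpha,D,N,\psi$ from Table \ref{tab}. Then
\[
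q^\alpha g(q)=\sum_{\mathfrak a}\psi(\Nm\mathfrak a)\,q^{\Nm(\mathfrak a)/N},
\]
where $\mathfrak a$ runs over the nonzero ideals of the ring of integers of $\Q(\sqrt D)$.
\end{theorem}

\begin{remark}
These identities predate the question of \cite{LNR}, and neither they nor their proofs involve modularity. They restate the eight double sum identities that \cite{KRW} also takes from \cite{BK}. For example, the double sum for $f_3$ is
\[
qf_3(q^2)=\sum_{|j|\leq n}(-1)^jq^{(2n+1)^2-2j^2},
\]
and the numbers $2n+1+j\sqrt2$ with $|j|\leq n$ generate each ideal of odd norm in $\Z[\sqrt2]$ exactly once.
\end{remark}

We use two textbook facts about the Dirichlet series $\mathcal L(s,\chi_D):=\sum_{k\geq1}\chi_D(k)k^{-s}$. The factorization $\zeta_{\Q(\sqrt D)}(s)=\zeta(s)\mathcal L(s,\chi_D)$ says that
\begin{equation}\label{eq:ideals}
\#\{\mathfrak a:\Nm\mathfrak a=n\}=r_D(n)\qquad(n\geq1),
\end{equation}
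and Dirichlet's class number formula gives
\begin{equation}\label{eq:cnf}
\mathcal L'(0,\chi_8)=\log(1+\sqrt2)=\frac\kappa4.
\end{equation}
The latter serves only to identify $C$.

From analysis we need Poisson summation for the Gaussian,
\begin{equation}\label{eq:poisson}
\sum_{k\in\Z}e(k\xi)e^{-\pi hk^2}=h^{-\frac12}\sum_{j\in\Z}e^{-\pi(\xi+j)^2/h}\qquad(h>0,\ \xi\in\R),
\end{equation}
and the integral representation
\begin{equation}\label{eq:bessel}
\int_0^\infty e^{-at^2-b/t^2}\,\frac{dt}t=K_0\big(2\sqrt{ab}\big)\qquad(a,b>0).
\end{equation}
The function $K_0(u)$ grows logarithmically as $u\to0$ and decays exponentially as $u\to\infty$.

Lastly, put $\theta_D(u):=\sum_{k\in\Z}\chi_D(k)e^{-\pi k^2u^2}$. As $\chi_D(0)=0$, this function decays rapidly as $u\to\infty$. As $\chi_D$ has mean zero, it is a linear combination of the functions $k\mapsto e(k\ell/D)$ with $0<\ell<D$, so \eqref{eq:poisson} shows that $\theta_D$ decays rapidly as $u\to0$ too. Its Mellin transform is therefore entire. Since $\chi_D$ is even, termwise integration for $\operatorname{Re}(s)>1$ identifies this transform as $\pi^{-s/2}\Gamma(s/2)\mathcal L(s,\chi_D)$. At $s=0$ we obtain
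\begin{equation}\label{eq:mellin}
\int_0^\infty\theta_D(u)\,\frac{du}u=2\mathcal L'(0,\chi_D).
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Representations by divisor sums}

The series $L$ and $LL$ reduce to $f_3$ and $f_4$. The second identity below is Proposition 5.5 of \cite{LNR}. We include a proof, in which the symmetry of $H$ is a case of Fine's transformation \cite[(6.3)]{Fine}.

\begin{lemma}\label{lem:L}
We have $L(q)=qf_3(q^2)+f_4(q^2)$ and $LL(q)=L(-q)$.
\end{lemma}

\begin{proof}
The terms of odd index in the definition of $L(q)$ are those of $qf_3(q^2)$, and the terms of even index are those of $f_4(q^2)$.

For the second identity, fix $q$ and consider the bounded function
\[
H(u,v):=\sum_{n\geq0}h_n(-v)^n,\qquad h_n:=\frac{(u;q^2)_n}{(-u;q^2)_{n+1}},
\]
on the set $|u|,|v|\leq|q|$. We have $(1+u)h_0=1$ and $(1+uq^{2n})h_n=(1-uq^{2n-2})h_{n-1}$ for $n\geq1$. Multiplying by $(-v)^n$ and summing gives
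\begin{equation}\label{eq:H}
H(u,v)=\frac1{1+v}-u\,\frac{1-v}{1+v}\,H(u,vq^2).
\end{equation}
Iterating \eqref{eq:H} produces the series that defines $H(v,u)$, so $H$ is symmetric. Hence, for $S_k:=H(q^{k+1},q^k)$ with $k\geq1$, equation \eqref{eq:H} reads
\[
S_k=\frac1{1+q^k}-q^{k+1}\,\frac{1-q^k}{1+q^k}\,S_{k+1}.
\]
Iterating this in turn, we find
\[
L(-q)=-qS_1=\sum_{k\geq1}\frac{(-1)^k(q)_{k-1}q^{1+2+\dots+k}}{(-q)_k}=LL(q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:divisor}
In every row of Table \ref{tab}, we have
\[
q^\alpha g(q)=\sum_{n\geq1}\psi(n)r_D(n)q^{n/N}.
\]
\end{lemma}

\begin{proof}
For $f_1,\dots,f_8$, combine Theorem \ref{thm:BK} with \eqref{eq:ideals}. Since $\chi_8$ vanishes on even numbers, we have $r_8(2n)=r_8(n)$. By Lemma \ref{lem:L} and the rows for $f_3$ and $f_4$, the coefficient of $q^n$ in $L(q)$ is thus $r_8(n)$ for $n\equiv1,2\pmod4$ and $-r_8(n)$ for $n\equiv0,3\pmod4$. This is the row for $L$, and multiplication by $(-1)^n$ gives the row for $LL$.
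\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Modularity holds for every periodic weight $\psi$.

\begin{lemma}\label{lem:invariance}
Let $D\in\{8,12\}$, let $M$ and $N$ be positive integers with $D\mid M$ and $N\mid M$, and let $\psi\colon\Z\to\C$ have period $M$. Then
\[
F(\tau):=\psi(0)\mathcal L'(0,\chi_D)y^{\frac12}+y^{\frac12}\sum_{n\neq0}\psi(n)r_D(n)K_0\left(\frac{2\pi|n|y}N\right)e\left(\frac{nx}N\right)
\]
is invariant under the principal congruence subgroup $\Gamma(M^2)$.
\end{lemma}

\begin{proof}
For $t>0$, define
\[
\Theta(\tau,t):=\frac{y^{\frac12}}t\sum_{m,k\in\Z}\psi(mk)\chi_D(k)\,e\left(\frac{mkx}N\right)\exp\left(-\frac{\pi y}N\left(m^2t^2+\frac{k^2}{t^2}\right)\right).
\]
We first show that
\begin{equation}\label{eq:integral}
\int_0^\infty\Theta(\tau,t)\,dt=2F(\tau).
\end{equation}
The terms with $k=0$ vanish. The terms with $m=0$ add up to $\psi(0)y^{1/2}t^{-1}\theta_D\big(t^{-1}\sqrt{y/N}\big)$, whose integral is $2\psi(0)\mathcal L'(0,\chi_D)y^{1/2}$ by \eqref{eq:mellin}. By \eqref{eq:bessel}, a term with $mk=n\neq0$ has integral
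\[
y^{\frac12}\psi(n)\chi_D(k)K_0\left(\frac{2\pi|n|y}N\right)e\left(\frac{nx}N\right).
\]
These terms may be integrated one at a time, because $\sum_{mk\neq0}K_0(2\pi|mk|y/N)$ converges. As $\chi_D$ is even, we have $\sum_{mk=n}\chi_D(k)=2r_D(n)$, and \eqref{eq:integral} follows.

It remains to show that $\Theta(\tau,t)$ is invariant for each $t$. Take the finite Fourier expansion in $k$,
\[
\psi(mk)\chi_D(k)=\sum_{\ell\bmod M}w(m,\ell)\,e\left(\frac{k\ell}M\right),
\]
in which $w$ has period $M$ in both variables. Apply \eqref{eq:poisson} to the sum over $k$, with $h=y/(Nt^2)$ and $\xi=mx/N+\ell/M$. After renaming $\ell+jM$ as $\ell$, we get
\begin{equation}\label{eq:definite}
\Theta(\tau,t)=\sqrt N\sum_{m,\ell\in\Z}w(m,\ell)\exp\left(-\frac{\pi Nt^2}{y}\left|\frac mN\tau+\frac\ell M\right|^2\right).
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(M^2)$, we have
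\[
\frac1{\operatorname{Im}(\gamma\tau)}\left|\frac mN\gamma\tau+\frac\ell M\right|^2=\frac1y\left|\frac{m'}N\tau+\frac{\ell'}M\right|^2,
\qquad
\begin{pmatrix}m'\\ \ell'\end{pmatrix}:=\begin{pmatrix}a&cN/M\\ bM/N&d\end{pmatrix}\begin{pmatrix}m\\ \ell\end{pmatrix}.
\]
This matrix lies in $\SL_2(\Z)$ and is congruent to the identity modulo $M$. Thus $w(m',\ell')=w(m,\ell)$, and replacing $\tau$ by $\gamma\tau$ only permutes the terms of \eqref{eq:definite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_g$ be the function of Lemma \ref{lem:invariance}, with $M=48$ and with $D,N,\psi$ from the row of $g$. In every row $\psi(0)=4C$, and $C\neq0$ only when $D=8$. By \eqref{eq:cnf}, the constant term of $F_g$ is therefore $\kappa Cy^{1/2}$. Lemma \ref{lem:divisor} now gives $F_g^+=C+q^\alpha g$.

The function $y^{1/2}$ has eigenvalue $1/4$ under $\Delta$, and by Bessel's equation so does $y^{1/2}K_0(2\pi|\nu|y)e(\nu x)$ for real $\nu\neq0$. The exponential decay of $K_0$ and its derivatives permits termwise differentiation, so $\Delta F_g=\frac14F_g$. Moreover, the bounds $|r_D(n)|\leq|n|$ and $K_0(u)\ll u^{-3}$ give
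\begin{equation}\label{eq:growth}
F_g(\tau)\ll y^{\frac12}+y^{-\frac52}\qquad(\tau\in\HH).
\end{equation}

Choose representatives $\gamma_1=I,\gamma_2,\dots,\gamma_J$ for $\Gamma(48^2)\backslash\SL_2(\Z)$, and put $\mathbf F(\tau):=(F_g(\gamma_j\tau))_{1\leq j\leq J}$. By Lemma \ref{lem:invariance}, each element of $\SL_2(\Z)$ permutes the components of $\mathbf F$. They have eigenvalue $1/4$ because $\Delta$ commutes with the action of $\SL_2(\Z)$. They are periodic in $x$, and they grow at most polynomially by \eqref{eq:growth}, since $y^{-1}\ll\operatorname{Im}(\gamma_j\tau)\leq y$ for $y\geq1$ and bounded $x$. Hence $\mathbf F$ is a vector-valued Maass waveform on $\SL_2(\Z)$ with first component $F_g$.
\end{proof}

\begin{remark}
Lemma \ref{lem:invariance} also covers $W_1$ and $W_2$. Take $D=N=8$, $M=16$, and $\psi=\delta_{1,16}-\delta_{9,16}$. The formulas of \cite{CFLZ} for the coefficients of these series then say that $F^+=q^{1/8}W_1(q)$ and $F^*=q^{-1/8}W_2(q)$.
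\end{remark}

\end{document}
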